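\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[CLT for partially observed bifurcating Markov chains]{Central limit theorem and likelihood inference for partially observed bifurcating Markov chains}
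\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Additive functionals of a bifurcating Markov chain (BMC) have three regimes of fluctuations, depending on the ergodic rate of the trait. We determine what remains of these regimes when the BMC is partially observed, for instance through noise or on its last generation only. For any ergodic BMC with a positive transition density, and with no condition on the ergodic rate, we prove a central limit theorem conditionally on the observations. It implies that local asymptotic normality survives the loss of information. In regular identifiable models with non-singular limiting Fisher information, the maximum likelihood estimator is then asymptotically normal and efficient. This answers a question of Weibel (2024), who needed a uniform mixing rate below $1/2$. When finitely many eigenvalues are slow, we also determine the growth of the Fisher information. The three regimes reappear there, but only the sub-critical one can occur if all generations are observed in the same way.
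\end{abstract}

\maketitle

\section{Introduction}

A bifurcating Markov chain (BMC) describes a trait carried by cells which all divide in two. The autoregressive example goes back to Cowan and Staudte \cite{CS}, and the general asymptotic theory to Guyon \cite{Guyon}. Bitseki Penda and Delmas \cite{BD1,BD2} showed that the sum of a function over the $n$-th generation has three regimes of fluctuations. If $\alpha$ is the ergodic rate of the trait along a lineage, these have size $2^{n/2}$, $\sqrt n\,2^{n/2}$ or $(2\alpha)^n$ according as $2\alpha^2$ is smaller than, equal to or larger than $1$. In the last case they are driven by the first generations and need not be Gaussian. The threshold is that of Kesten and Stigum \cite{KS}; see \cite{CZ,DH} for recent versions for branching Markov processes.
\medskip

The study of BMC is motivated by statistics, where the trait is seldom seen directly. It may be measured with noise, as in the hidden Markov trees of \cite{CNB}, or known only for the individuals alive today, as in phylogenetics. The score of the observed data is then the conditional expectation of an additive functional, and it depends on all the observations in a non-linear way. For ordinary hidden Markov models, the classical theory \cite{BR,BRR,DMR} controls it through the forgetting of the filter. On a tree, forgetting has to beat the growth of the population. Weibel \cite{W} carried out this approach for hidden Markov trees whose transition density lies between two positive constants $\sigma^-$ and $\sigma^+$. With $\rho=1-\sigma^-/\sigma^+$, he proved that the score is asymptotically normal if $\rho<1/\sqrt2$, and that the maximum likelihood estimator (MLE) is asymptotically normal if $\rho<1/2$. Pointing to \cite{BD1}, he asked what happens beyond these values, where another normalization or a non-Gaussian limit might appear. For data on the last generation, rates of convergence are known in special models: see \cite{HDMS} for the two-state symmetric chain, and \cite{AHR} for the Ornstein--Uhlenbeck process, where the rate does have a phase transition.
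\medskip

Our aim is to treat all ergodic rates, general trait spaces and general observation maps together. We assume that the transition density is positive, but not that it is bounded above or below. There are three results.
\begin{enumerate}
\item Conditionally on the observations, a sum of martingale increments is asymptotically Gaussian with a deterministic variance, and its conditional mean is asymptotically Gaussian too (Theorem~\ref{th:clt}). Only second moments are needed.
\item Local asymptotic normality passes from the complete to the observed model (Theorem~\ref{th:lan}). If the limiting information matrix is non-singular, then under regularity and identifiability conditions the MLE is asymptotically normal and efficient at rate $2^{n/2}$, and the theorems of Wilks and Bernstein--von Mises hold (Theorem~\ref{th:mle}). So there is no transition at $\rho=1/2$ or at $\rho=1/\sqrt2$.
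\item When finitely many eigenvalues have modulus at least $1/\sqrt2$, the Fisher information in a given direction obeys a trichotomy. It is governed by the best ergodic rate among the local statistics which detect that direction (Theorem~\ref{th:info}). If all generations are observed in the same way, a detectable direction always has information of order $2^n$.
\end{enumerate}
\medskip

The proof uses no forgetting. Revealing the hidden traits of all but the last $m$ generations splits the data into independent blocks, and can only increase the second moment of the conditional mean. Each block is a smaller copy of the whole problem, so the normalized second moments are almost decreasing, and converge. By Pythagoras' theorem, the revealed traits then hardly change the conditional mean.

Several ideas come from earlier work. Le Cam and Yang \cite{LY} studied the preservation of local asymptotic normality under loss of information. Peligrad \cite{Pel} proved a central limit theorem for Markov chains by conditioning on the ends of blocks. The use of non-degeneracy to remove a conditioning is in the spirit of van Handel \cite{vH}. For the MLE we follow the scheme of Ibragimov and Has'minskii \cite{IH}, with tests amplified as in Le Cam \cite{LC}; tests also play a central role in \cite{DMOH}. The last assertion of Theorem~\ref{th:info} is a tree analogue of a result of Douc \cite{Douc}, and its proof removes slow modes by combining generations, as Roch and Rohe \cite{RR} do in network sampling.
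\medskip

Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} contains the statements and some examples. The central limit theorem is proved in Section~\ref{sec:clt}, the results on the likelihood in Section~\ref{sec:lik}, and the trichotomy in Section~\ref{sec:info}. The elementary moment bounds used throughout are gathered in Section~\ref{sec:mom}.

\section{Models and assumptions}\label{sec:model}

\subsection{Bifurcating Markov chains}

Let $S$ be a standard Borel space. Set $\G_n=\{0,1\}^n$, $\T_n=\bigcup_{k\le n}\G_k$ and $\T=\bigcup_n\G_n$, with root $\emptyset$, and write $|u|=n$ for $u\in\G_n$. For $X=(X_u,u\in\T)$ with values in $S$, set
\[
X_u^\triangle=(X_u,X_{u0},X_{u1}),\qquad \ch_n=\sigma(X_u,\,u\in\T_n),\qquad \ch^*=\sigma(X_u,\,u\ne\emptyset).
\]
Let $\cp$ be a probability kernel from $S$ to $S^2$. Under $\P_\nu$, the process $X$ is a BMC with kernel $\cp$ and initial law $\nu$. This means that $X_\emptyset$ has law $\nu$ and that, given $\ch_n$, the pairs $(X_{u0},X_{u1})$, $u\in\G_n$, are independent with laws $\cp(X_u,\cdot)$. Let $\cq$ be the average of the two marginals of $\cp$. We write $\cp g(x)=\int g(x,y,z)\,\cp(x,dy,dz)$ and $M_A(f)=\sum_{u\in A}f(X_u)$.

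\begin{hyp}\label{hyp:pos}
For some probability measure $\lambda$ on $S$, we have $\cp(x,dy,dz)=p(x,y,z)\,\lambda(dy)\lambda(dz)$ with $p>0$. The kernel $\cq$ has an invariant probability measure $\mu$.
\end{hyp}

The measures $\cq(x,\cdot)$ are then all equivalent. By Doob's theorem (see \cite{KuS}), $\cq^n(x,\cdot)\to\mu$ in total variation for every $x$. This convergence may be arbitrarily slow. We write $\P=\P_\mu$ and $\tilde f=f-\langle\mu,f\rangle$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\P)$, a function on $S$ or $S^3$ being evaluated at $X_\emptyset$ or $X^\triangle_\emptyset$. We shall often use that:
\begin{equation}\label{eq:equiv}
\text{on $\ch^*$, every $\P_\nu$ is equivalent to $\P$, with density }\frac{\int p(x,X_0,X_1)\,\nu(dx)}{\int p(x,X_0,X_1)\,\mu(dx)}\,\cdot
\end{equation}
If $F$ is a function of $X$, let $F^u$ be the same function of the subtree $(X_{uw},w\in\T)$, and set
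\[
\bar F(x)=\E_x[F],\qquad F^{[k]}=2^{-k}\sum_{u\in\G_k}F^u .
\]
The invariance of $\mu$ gives $\E[F^{[k]}]=\E[F]$.

\subsection{The observations}

Let $(\phi_\ell,\ell\in\N)$ be arbitrary measurable maps from $S$ to a standard Borel space. The data available at time $n$ generate the $\sigma$-field
\[
\boxed{\cy_n=\sigma\big(\phi_{n-|u|}(X_u),\ u\in\T_n\setminus\{\emptyset\}\big).}
\]
In a hidden Markov tree, $X_u=(\xi_u,Y_u)$ consists of a hidden trait and a measurement, and $\phi_\ell(\xi,y)=y$ for all $\ell$. If $\phi_\ell$ is constant for $\ell\geq1$, only the last generation is observed. In all cases, if $F$ is $\cy_m$-measurable and $u\in\G_k$, then $F^u$ is $\cy_{m+k}$-measurable.

Let $\mathfrak g=(g_\ell,\ell\in\N)$ be functions from $S^3$ to $\R^d$ such that
\begin{equation}\label{eq:g}
\cp g_\ell=0\quad\mu\text{-a.e.}\qquad\text{and}\qquad\sum_{\ell}2^{-\ell}\|g_\ell\|^2<\infty .
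\end{equation}
We set
\[
\boxed{M_n=\sum_{u\in\T_{n-1}}g_{n-1-|u|}(X_u^\triangle),\qquad N_n=2^{-n/2}M_n,\qquad \Delta_n=\E[N_n\,|\,\cy_n].}
\]
The terms of $M_n$ are orthogonal, so $\E[N_nN_n^\top]$ converges to
\[
\Sigma=\sum_{\ell}2^{-\ell-1}\,\E\big[g_\ell g_\ell^\top(X_\emptyset^\triangle)\big].
\]

\subsection{The statistical model}

Let $\Theta\subset\R^d$ be open, bounded and convex. Let $(\cp_\theta,\theta\in\Theta)$ be kernels satisfying Assumption~\ref{hyp:pos} with the same $\lambda$, with densities $p_\theta$ and invariant laws $\mu_\theta$. Symbols without an index $\theta$ refer to the true value $\theta_0$.

Fix an initial law $\nu$, for instance a Dirac mass. Consider the reference law under which $X_\emptyset$ has law $\nu$ and the other traits are independent with law $\lambda$. The likelihood $L_n(\theta)$ is the integral of $\prod_{u\in\T_{n-1}}p_\theta(X_u^\triangle)$ against a regular conditional distribution of this law given $\cy_n$. For $\theta=\theta_0+2^{-n/2}h$, we set
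\[
\Lambda_n(h)=\prod_{u\in\T_{n-1}}\frac{p_\theta}{p}(X_u^\triangle),\qquad Z_n(h)=\frac{L_n(\theta)}{L_n(\theta_0)}=\E_\nu[\Lambda_n(h)\,|\,\cy_n].
\]
The first assumption says that the complete model is locally asymptotically normal.

\begin{hyp}\label{hyp:lan}
There is $s:S^3\to\R^d$, with $\|s\|<\infty$ and $\cp s=0$ $\mu$-a.e., such that, for $\mathfrak g=(s,s,\ldots)$ and whenever $h_n\to h$,
\[
\log\Lambda_n(h_n)-h\cdot N_n+\tfrac12h^\top\Sigma h\longrightarrow0\quad\text{in $\P_\nu$-probability.}
\]
\end{hyp}

In all statistical statements, $M_n$, $N_n$, $\Delta_n$ and $\Sigma$ refer to this sequence $\mathfrak g$. By Lemma~\ref{lem:dqm}, Assumption~\ref{hyp:lan} follows from differentiability in quadratic mean, and also from the next assumption, which is used only for the MLE.

\begin{hyp}\label{hyp:reg}
There are $V:S\to[1,\infty)$, $\gamma\in(0,1)$ and $c<\infty$ such that:
\begin{itemize}
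\item[(i)] $\cq_\theta V\le\gamma V+c$ for all $\theta$, and $\sup_{\theta,k}\langle\nu,\cq_\theta^kV^q\rangle<\infty$ for all $q\ge1$;
\item[(ii)] for each $R$, the family $\{p_\theta(x,\cdot,\cdot):\theta\in\Theta,\,V(x)\le R\}$ is uniformly integrable with respect to $\lambda^{\otimes2}$;
\item[(iii)] $\theta\mapsto p_\theta(x,y,z)$ is $C^1$ and, with $s_\theta=\nabla\log p_\theta$ and $s=s_{\theta_0}$, one of the following conditions holds.
\begin{itemize}
\item[(a)] For some $r>\max(d,2)$ and $C<\infty$, we have $\cp_\theta|s_\theta|^r\le CV^C$ for all $\theta$.
\item[(b)] The map $\theta\mapsto p_\theta(x,y,z)$ is $C^2$ and $|\nabla^2\log p_\theta(x,y,z)|\le H(y)+H(z)$ for all $\theta$, where $H\in L^1(\mu)$ is $\sigma(\phi_\ell)$-measurable for every $\ell$. Moreover $\|s\|<\infty$, $\cp s=0$ and $\langle\mu,\cp(\nabla^2\log p_{\theta_0}+ss^\top)\rangle=0$.
\end{itemize}
\end{itemize}
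\end{hyp}

The constant $\gamma$ may be as close to $1$ as we like. Condition (b) is an envelope condition of the kind used in \cite{DMR,W}, while (a) allows unbounded hidden traits. The last assumption is used only in Theorem~\ref{th:info}. It holds whenever $\cq$ is compact on $L^2(\mu)$.

\begin{hyp}\label{hyp:spec}
The essential spectral radius of $\cq$ on $L^2(\mu)$ is less than $1/\sqrt2$.
\end{hyp}

Under this assumption, let $\ce$ be the finite-dimensional real space associated with the eigenvalues of modulus in $[1/\sqrt2,1)$, and let $\crr$ be the spectral projection on $\ce$. By ergodicity, $\cq$ has spectral radius less than $1$ on centered functions. It has spectral radius less than $1/\sqrt2$ on the centered functions in $\ker\crr$.

\section{Main results}\label{sec:results}

\subsection{The conditional central limit theorem}

The next result is proved in Section~\ref{sec:clt}.

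\begin{theo}\label{th:clt}
Suppose that Assumption~\ref{hyp:pos} and \eqref{eq:g} hold. Then $J=\lim_n\E[\Delta_n\Delta_n^\top]$ exists, and
\begin{equation}\label{eq:reveal}
\lim_{m\to\infty}\limsup_{n\to\infty}\big\|\E[N_n\,|\,\cy_n\vee\ch_{n-m}]-\Delta_n\big\|=0 .
\end{equation}
Let $\nu$ be an initial law such that $2^{-n/2}g_{n-1}(X^\triangle_\emptyset)\to0$ in $\P_\nu$-probability. This is automatic if $\nu\ll\mu$, or if $g_\ell$ does not depend on $\ell$. Then, under $\P_\nu$:
\begin{itemize}
\item[(i)] $\Delta_n$ converges in distribution to $\cn(0,J)$;
\item[(ii)] the conditional law of $N_n-\Delta_n$ given $\cy_n$ converges weakly, in probability, to $\cn(0,\Sigma-J)$;
\item[(iii)] if $(N_n)$ is bounded in $L^2(\P_\nu)$, then $\E_\nu[N_n|\cy_n]-\Delta_n\to0$ in probability.
\end{itemize}
\end{theo}

For $g_\ell=s$, Fisher's identity shows that $\E_\nu[N_n|\cy_n]$ is the normalized score of the observations. Thus (i) and (iii) give its asymptotic normality for every ergodic rate. The theorem also applies to the functionals of \cite{BD1}.

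\begin{cor}\label{cor:post}
Suppose that Assumption~\ref{hyp:pos} holds. Let $f=f_1+\psi\circ\phi_0$, where both terms are in $L^2(\mu)$ and $\sum_k2^k\|\cq^k\tilde f_1\|^2<\infty$. Under $\P$, the conditional law given $\cy_n$ of
\[
2^{-n/2}\big(M_{\G_n}(f)-\E[M_{\G_n}(f)\,|\,\cy_n]\big)
\]
converges in probability to a centered Gaussian law with deterministic variance.
\end{cor}

\begin{proof}
As $M_{\G_n}(\psi\circ\phi_0)$ is observed, we may replace $f$ by $\tilde f_1$. Take $g_\ell(x,y,z)=2^\ell\big(\cq^\ell\tilde f_1(y)+\cq^\ell\tilde f_1(z)-2\cq^{\ell+1}\tilde f_1(x)\big)$. Then $\|g_\ell\|\le2^{\ell+1}\|\cq^\ell\tilde f_1\|$, so \eqref{eq:g} holds. By telescoping, $M_{\G_n}(\tilde f_1)=M_n+2^n\cq^n\tilde f_1(X_\emptyset)$, and the last term is $o(2^{n/2})$ in $L^2$.
\end{proof}

Consider a hidden Markov tree with finitely many hidden states and linearly independent emission laws. Every function $f$ of the hidden state can be written as $\E[\psi(Y_u)|\xi_u]$ with $\psi$ bounded, and then $\cq f_1=0$. So the three regimes of $M_{\G_n}(f)$ merge into one after conditioning, however weak the signal is.

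\begin{rem}
Positivity cannot simply be dropped. Attach independent uniform signs $\epsilon_u$ to the vertices, let $X_u$ be the pair formed by the signs of $u$ and of its mother, and observe their product. The data determine the signs up to a global flip. For $g_\ell(X_u^\triangle)=\epsilon_{u0}+\epsilon_{u1}$, the conditional law of $N_n$ is uniform on $\{N_n,-N_n\}$, and (ii) fails.
\end{rem}

\subsection{The likelihood}

The next two results are proved in Section~\ref{sec:lik}.

\begin{theo}\label{th:lan}
Under Assumption~\ref{hyp:lan}, whenever $h_n\to h$,
\[
\log Z_n(h_n)-h\cdot\Delta_n+\tfrac12h^\top Jh\longrightarrow0\quad\text{in $\P_\nu$-probability.}
\]
\end{theo}

We call the model \emph{identifiable} if, for each $\theta\ne\theta_0$, the stationary laws $\P_{\mu_\theta,\theta}$ and $\P$ differ on some $\cy_m$.

\begin{theo}\label{th:mle}
Suppose that Assumption~\ref{hyp:reg} holds, that the model is identifiable and that $J$ is non-singular. Let $K\subset\Theta$ be a compact neighborhood of $\theta_0$. Then $L_n$ is a.s.\ continuous. Let $\hat\theta_n$ be a measurable maximizer of $L_n$ on $K$. The following holds under $\P_{\nu'}$ for every initial law $\nu'$, equal to $\nu$ or not.
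\begin{itemize}
\item[(i)] $2^{n/2}(\hat\theta_n-\theta_0)-J^{-1}\Delta_n\to0$ in probability. In particular,
\[
|\G_n|^{1/2}(\hat\theta_n-\theta_0)\xrightarrow[n\to\infty]{(d)}\cn(0,J^{-1}).
\]
\item[(ii)] $2\log\big(L_n(\hat\theta_n)/L_n(\theta_0)\big)$ converges in distribution to $\chi^2_d$.
\item[(iii)] Take a prior on $K$ with a bounded density, continuous and positive at $\theta_0$. The posterior law of $2^{n/2}(\theta-\hat\theta_n)$ converges in total variation, in probability, to $\cn(0,J^{-1})$.
\end{itemize}
\end{theo}

By Theorem~\ref{th:lan} and the convolution theorem \cite[Chapter~8]{vdV}, (i) says that the MLE is efficient. Weibel \cite{W} also asks about the a.s.\ locally uniform convergence of the Hessian of $\log L_n$. We neither prove nor use it. Assertion (ii) gives confidence regions without any knowledge of $J$ or of the ergodic rate.

\subsection{The three regimes of the Fisher information}

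For $v\in\R^d$, the Fisher information of the observations in the direction $v$ is
\[
\ci_n(v)=\big\|\E[v\cdot M_n\,|\,\cy_n]\big\|^2 ,
\]
so that $2^{-n}\ci_n(v)\to v^\top Jv$. A \emph{local statistic} is an element $F$ of $L^2(\cy_m,\P)$ for some $m$. Its \emph{ergodic rate} and its \emph{response} to $v$ are
\[
\alpha(F)=\limsup_{k\to\infty}\big\|\cq^k\bar F-\E[F]\big\|^{1/k},\qquad D_v(F)=\lim_{k\to\infty}\E\big[F^{[k]}\;v\cdot M_{m+k}\big].
\]
The second limit exists under Assumption~\ref{hyp:spec}, see \eqref{eq:D}. For bounded $F$ in a model which is differentiable in quadratic mean, the last expectation is the derivative of $\E_{\mu,\theta}[F^{[k]}]$ at $\theta_0$ in the direction $v$. We say that $F$ \emph{detects} $v$ if $D_v(F)\ne0$, and we set
\[
\boxed{\alpha_v=\inf\{\alpha(F):\ F\text{ detects }v\}.}
\]
The next result is proved in Section~\ref{sec:info}.

\begin{theo}\label{th:info}
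Suppose that Assumptions~\ref{hyp:lan} and~\ref{hyp:spec} hold. If no local statistic detects $v$, then $\ci_n(v)$ is bounded. Suppose now that some local statistic detects $v$.
\begin{itemize}
\item[(i)] If $2\alpha_v^2<1$, then $v^\top Jv>0$, so that $\ci_n(v)\asymp2^n$.
\end{itemize}
If $2\alpha_v^2\ge1$, then $\alpha_v$ is the modulus of an eigenvalue of $\cq$. Provided that the eigenvalues of this modulus are semisimple:
\begin{itemize}
\item[(ii)] if $2\alpha_v^2=1$, then $\ci_n(v)=o(2^n)$ and $\liminf_n n2^{-n}\ci_n(v)>0$;
\item[(iii)] if $2\alpha_v^2>1$, then $\ci_n(v)\asymp\alpha_v^{-2n}$.
\end{itemize}
Finally, if $\phi_\ell$ does not depend on $\ell$, then we are always in case \textup{(i)}.
\end{theo}

In cases (i) and (iii), the whole data set carries information of the same order as one well chosen additive functional. In case (ii) our two bounds do not match; the lower one is attained in Example~\ref{ex:three}.

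\subsection{Examples}

In the examples, $\Theta$ is relatively compact in the natural parameter domain and $\nu$ is a Dirac mass. We use that $\alpha(F)=0$ and $D_v(F)=\E[F\,v\cdot M_m]$ when $\bar F=0$, see \eqref{eq:D}.

\begin{ex}[Hidden Markov trees]
Let the hidden traits of two sisters be conditionally independent, with a transition density in $[\sigma^-,\sigma^+]$, and let the emission density be positive and continuous in $\theta$. Then (i) and (ii) of Assumption~\ref{hyp:reg} hold with $V=1$, by Scheff\'e's lemma. Under (a) or (b), Theorem~\ref{th:mle} therefore gives the asymptotic normality asked for in \cite{W}, for every $\rho<1$.

If the hidden space is finite and (a) holds, then $\cq$ has finite rank, and $D_v(F)$ is the derivative of the stationary mean $\E_{\mu_\theta,\theta}[F]$ for bounded $F$. So $J$ is non-singular exactly when every direction changes the stationary law of some finite window to first order.
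\end{ex}

\begin{ex}[Autoregression with noise]
Let $\xi_{ui}=a\xi_u+b+\sigma\epsilon_{ui}$, with independent standard Gaussian $\epsilon_u$ and $\theta=(a,b,\sigma^2)\in(-1,1)\times\R\times(0,\infty)$. We observe $Y_u=\xi_u+\zeta_u$, where the $\zeta_u$ are independent of $\xi$ and i.i.d., with a known centered law having variance $\tau^2$ and a fourth moment. Take $X_u=(\xi_u,\zeta_u)$ and $V=1+|\xi|$. Assumption~\ref{hyp:reg} holds with (a), and $\cq$ is compact. The first two moments of $(Y_0,Y_{00})$ identify $\theta$.

Let $W=Y_{00}-a_0Y_0-b_0$, and consider the local statistics
\[
W,\qquad WY_0+a_0\tau^2,\qquad W^2-\sigma_0^2-(1+a_0^2)\tau^2 .
\]
Under $\theta$, their conditional means given $X_\emptyset$ and $\xi_0$ are $e$, $e\,\xi_0$ and $e^2+\sigma^2-\sigma_0^2$, with $e=(a-a_0)\xi_0+b-b_0$. They vanish at $\theta_0$. The Jacobian of their expectations at $\theta_0$ has determinant $\pm\operatorname{Var}(\xi_0)\ne0$. Hence $J$ is non-singular, and Theorem~\ref{th:mle} holds for every $a_0\in(-1,1)$.
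\end{ex}

\begin{ex}[All three regimes occur]\label{ex:three}
Let $X_{ui}=aX_u+\theta+\epsilon_{ui}$ with $a\in(0,1)$ known, and observe the last generation without noise. The data are Gaussian, and the constant vector is an eigenvector of their covariance matrix. This gives
\[
\ci_n(1)=2^n\Big(\frac{1-a^n}{1-a}\Big)^2\Big(\frac{(2a^2)^n}{1-a^2}+\sum_{k<n}(2a^2)^k\Big)^{-1},
\]
which has order $2^n$, $2^n/n$ or $a^{-2n}$. This is the transition found in \cite{AHR}. By the last assertion of Theorem~\ref{th:info}, it disappears when the earlier generations are observed too.
\end{ex}

\section{Proof of Theorem \ref{th:clt}}\label{sec:clt}

By polarization, and by considering $t\cdot\mathfrak g$ for $t\in\R^d$, we may assume that $d=1$. For $1\le m\le n$, set
\[
\cd_{n,m}=\cy_n\vee\ch_{n-m},\qquad A_n=\E[M_n\,|\,\cy_n\vee\ch_0],\qquad j_n=2^{-n}\|A_n\|^2,
\]
and $\ep_m=\sum_{\ell\ge m}2^{-\ell-1}\|g_\ell\|^2$. We have
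\[
M_n=R_{n,m}+\sum_{u\in\G_{n-m}}M_m^u ,
\]
where $R_{n,m}$ collects the terms indexed by $\T_{n-m-1}$. It is $\ch_{n-m}$-measurable, and $2^{-n}\|R_{n,m}\|^2\le\ep_m$.

The $\sigma$-field $\cd_{n,m}$ is generated by $\ch_{n-m}$ and by the copies of $\cy_m$ in the subtrees rooted in $\G_{n-m}$. These subtrees are independent given $\ch_{n-m}$. They remain independent given $\cd_{n,m}$, since each additional observation concerns only one of them. In particular,
\begin{equation}\label{eq:split}
\E[M_n\,|\,\cd_{n,m}]=R_{n,m}+\sum_{u\in\G_{n-m}}A_m^u .
\end{equation}

\begin{lem}\label{lem:mono}
The sequence $(j_n)$ converges to a limit $J$, and
\begin{equation}\label{eq:pyth}
\big\|\E[N_n\,|\,\cd_{n,m}]-2^{-n/2}A_n\big\|^2\le\ep_m+j_m-j_n .
\end{equation}
\end{lem}

\begin{proof}
We have $\E[A_m|\ch_0]=\E[M_m|\ch_0]=0$. So the terms on the right of \eqref{eq:split} are orthogonal, and the squared norm of their sum is $\|R_{n,m}\|^2+2^nj_m$. Since $\cy_n\vee\ch_0\subset\cd_{n,m}$, the variable $A_n$ is an orthogonal projection of this sum. Pythagoras' theorem gives \eqref{eq:pyth}. In particular $j_n\le j_m+\ep_m$ for $n\ge m$, whence $\limsup j_n\le\liminf j_m$.
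\end{proof}

Let $\tau_T(x)=\max(-T,\min(x,T))$.

\begin{lem}\label{lem:ui}
The sequence $(2^{-n}A_n^2)$ is uniformly integrable.
\end{lem}

\begin{proof}
By Jensen's inequality, it is enough to consider $(N_n^2)$. Set $g'_\ell=\tau_T(g_\ell)-\cp\tau_T(g_\ell)$. For fixed $T$, the corresponding sequence $(N_n')$ is bounded in $L^4$ by \eqref{eq:burk}. Moreover
\[
\sup_n\|N_n-N_n'\|^2\le\sum_\ell2^{-\ell-1}\|g_\ell-\tau_T(g_\ell)\|^2,
\]
which tends to $0$ as $T\to\infty$ by dominated convergence.
\end{proof}

We now remove the root from the conditioning.

\begin{lem}\label{lem:root}
We have $\|2^{-n/2}A_n-\Delta_n\|\to0$.
\end{lem}

\begin{proof}
Write $2^{-n/2}A_n=a_n(X_\emptyset,\mathbf Y_n)$, where $\mathbf Y_n$ is the vector of observations. Set $B_n=2^{-n/2}(A_{n-1}^0+A_{n-1}^1)$. Both $\mathbf Y_n$ and $B_n$ are $\ch^*$-measurable. By \eqref{eq:split} and \eqref{eq:pyth} with $m=n-1$,
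\begin{equation}\label{eq:aB}
a_n(X_\emptyset,\mathbf Y_n)-B_n\longrightarrow0\quad\text{in }L^2 .
\end{equation}
Let $X'$ have law $\mu$ and be independent of $X$. Replace $X_\emptyset$ by $X'$ and keep all other traits. The law of the new configuration is absolutely continuous with respect to $\P$, with density
\[
\frac{\int p(x,X_0,X_1)\,\mu(dx)}{p(X_\emptyset,X_0,X_1)}\,\cdot
\]
So \eqref{eq:aB} implies that $a_n(X',\mathbf Y_n)-B_n\to0$ in probability. Therefore, for every $T$,
\[
\tau_T\big(a_n(X_\emptyset,\mathbf Y_n)\big)-\tau_T\big(a_n(X',\mathbf Y_n)\big)\longrightarrow0\quad\text{in }L^2 .
\]
Integrating out $X'$, we see that the distance from $\tau_T(2^{-n/2}A_n)$ to $L^2(\cy_n)$ tends to $0$. By Lemma~\ref{lem:ui}, the same is true of $2^{-n/2}A_n$, whose projection on $L^2(\cy_n)$ is $\Delta_n$.
\end{proof}

Lemmas~\ref{lem:mono} and~\ref{lem:root} give $\|\Delta_n\|^2\to J$ and \eqref{eq:reveal}. Since $\E[A_n|\ch_0]=0$, they also give
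\begin{equation}\label{eq:bar}
\|\bar\Delta_n\|=\big\|\E[\Delta_n\,|\,X_\emptyset]\big\|\longrightarrow0 .
\end{equation}

\begin{lem}\label{lem:cf}
For every $t\in\R$, we have $\E\big[e^{it(N_n-\Delta_n)}\,\big|\,\cy_n\vee\ch_1\big]\to e^{-t^2(\Sigma-J)/2}$ in $L^1(\P)$.
\end{lem}

\begin{proof}
Fix $m$ and set $U=M_m-A_m$. By \eqref{eq:split},
\[
W_{n,m}:=N_n-\E[N_n|\cd_{n,m}]=2^{-n/2}\sum_{u\in\G_{n-m}}U^u .
\]
Given $\cd_{n,m}$, the $U^u$ are independent and centered, with variances $w^u$, where $w=\E[U^2|\cy_m\vee\ch_0]$. By Lemma~\ref{lem:lln}, the conditional variance $2^{-m}w^{[n-m]}$ of $W_{n,m}$ converges in $L^1$ to
\[
\sigma_m^2=2^{-m}\|U\|^2=\|N_m\|^2-j_m .
\]
The conditional Lindeberg sum at level $\ep$ has expectation $2^{-m}\E[U^2;|U|>\ep2^{n/2}]$, which tends to $0$. Lindeberg's theorem, applied along a.s.\ convergent subsequences, gives
\[
\E\big[e^{itW_{n,m}}\,\big|\,\cd_{n,m}\big]\longrightarrow e^{-t^2\sigma_m^2/2}\quad\text{in }L^1 .
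\]
For $n>m$ we have $\cy_n\vee\ch_1\subset\cd_{n,m}$, so the same holds given $\cy_n\vee\ch_1$. Now let $m\to\infty$. Then $\sigma_m^2\to\Sigma-J$, and $\limsup_n\|N_n-\Delta_n-W_{n,m}\|\to0$ by \eqref{eq:reveal}.
\end{proof}

We can now finish the proof. Let $N_n^*=N_n-2^{-n/2}g_{n-1}(X_\emptyset^\triangle)$, which is $\ch^*$-measurable. The removed term tends to $0$ in probability under $\P$ and $\P_\nu$. By Lemma~\ref{lem:cf},
\[
\E\big[e^{it(N_n^*-\Delta_n)}\,\big|\,\cy_n\vee\sigma(X_0,X_1)\big]\longrightarrow e^{-t^2(\Sigma-J)/2}
\]
in $\P$-probability. By \eqref{eq:equiv}, this conditional expectation is the same under $\P_\nu$, and the convergence holds in $\P_\nu$-probability. Conditioning on $\cy_n$ gives (ii).

Apply (ii) with constant maps $\phi_\ell$, for which $\Delta_n=0$ and $J=0$. It shows that $N_n$ converges in distribution to $\cn(0,\Sigma)$ under $\P_\nu$. For general maps, (ii) gives
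\[
\E_\nu[e^{itN_n}]=\E_\nu[e^{it\Delta_n}]\,e^{-t^2(\Sigma-J)/2}+o(1),
\]
and (i) follows. Under the hypothesis of (iii), the sequence $\E_\nu[(N_n-\Delta_n)^2|\cy_n]$ is tight. So the weak convergence in (ii) implies the convergence of the conditional means to $0$. \qed

\section{Proof of Theorems \ref{th:lan} and \ref{th:mle}}\label{sec:lik}

Unless otherwise stated, convergence in probability refers to $\P_\nu$.

\subsection{Proof of Theorem \ref{th:lan}}

The variables $\Lambda_n(h_n)$ have mean $1$, and they converge in distribution to a log-normal variable of mean $1$. So they are uniformly integrable, and
\begin{equation}\label{eq:trunc}
\lim_{T\to\infty}\limsup_{n\to\infty}\E_\nu\Big|Z_n(h_n)-\E_\nu\big[e^{h\cdot N_n-h^\top\Sigma h/2}\wedge T\,\big|\,\cy_n\big]\Big|=0 .
\end{equation}
Let $G$ have law $\cn(0,\Sigma-J)$, and set $\Psi_T(x)=\E[e^{h\cdot(x+G)-h^\top\Sigma h/2}\wedge T]$. The function $y\mapsto e^{h\cdot y-h^\top\Sigma h/2}\wedge T$ is bounded and Lipschitz. By Theorem~\ref{th:clt}\,(ii), the conditional expectation in \eqref{eq:trunc} differs from $\Psi_T(\Delta_n)$ by a term which tends to $0$ in probability. As $T\to\infty$, $\Psi_T(x)$ increases to $e^{h\cdot x-h^\top Jh/2}$, locally uniformly in $x$. Since $(\Delta_n)$ is tight, the theorem follows. \qed

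\subsection{The complete model}

\begin{lem}\label{lem:dqm}
Assumption~\ref{hyp:lan} holds if $\theta\mapsto p_\theta(x,y,z)$ is continuous and $\theta\mapsto\sqrt{p_\theta}$ is differentiable at $\theta_0$ in $L^2(\mu\otimes\lambda^{\otimes2})$, with derivative $\frac12s\sqrt p$. It also holds under Assumption~\ref{hyp:reg}. In case \textup{(a)}, we have $\cp_\theta s_\theta=0$ for all $\theta$.
\end{lem}

\begin{proof}
The argument is classical. Let $\theta_n=\theta_0+2^{-n/2}h_n$ and $w_n=\sqrt{p_{\theta_n}/p}-1$. Then $2^{n/2}w_n\to\frac12h\cdot s$ in $L^2(\P)$. Moreover $\cp w_n=-\frac12\cp w_n^2$, which forces $\cp s=0$ $\mu$-a.e. By orthogonality and Lemma~\ref{lem:lln}, we have in $\P$-probability, with sums over $u\in\T_{n-1}$,
\begin{gather*}
\sum\big(w_n(X_u^\triangle)-\cp w_n(X_u)\big)-\tfrac12h\cdot N_n\to0,\\
\sum\cp w_n(X_u)\to-\tfrac18h^\top\Sigma h,\qquad\sum w_n^2(X_u^\triangle)\to\tfrac14h^\top\Sigma h .
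\end{gather*}
The uniform integrability of $2^nw_n^2$ gives $\max_u|w_n(X_u^\triangle)|\to0$. Expanding $\log\Lambda_n=2\sum\log(1+w_n)$ gives the expansion under $\P$. The term of the root tends to $0$ pointwise, so \eqref{eq:equiv} transfers the expansion to $\P_\nu$.

Suppose that (a) holds. Since $\nu\cq^k\to\mu$, all moments of $V$ under $\mu$ are finite. For any measurable set $B$,
\[
\int_B|s_\theta|^2p_\theta\le\Big(\int|s_\theta|^rp_\theta\Big)^{2/r}\Big(\int_Bp_\theta\Big)^{1-2/r}.
\]
By Scheff\'e's lemma and Vitali's theorem, $\theta\mapsto s_\theta\sqrt{p_\theta}$ is continuous in $L^2(\mu\otimes\lambda^{\otimes2})$, and in $L^2(\lambda^{\otimes2})$ for each $x$. So $\sqrt{p_\theta}$ is differentiable in both spaces. The first fact gives Assumption~\ref{hyp:lan}, and the second gives $\cp_\theta s_\theta=0$.

Suppose that (b) holds. The oscillation of $\nabla^2\log p_\theta$ on a small ball around $\theta_0$ is small in $L^1(\P)$, by dominated convergence. Taylor's formula, Lemma~\ref{lem:lln} and the last identity in (b) give the expansion under $\P$. It transfers to $\P_\nu$ as before.
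\end{proof}

\subsection{Tests}

From now on, the hypotheses of Theorem~\ref{th:mle} are in force. Let $K'\subset\Theta$ be a compact neighborhood of $K$. Set
\[
e_n(\theta)=\min_{E\in\cy_n}\big(\P_\nu(E)+\P_{\nu,\theta}(E^c)\big)=\E_\nu\big[Z_n\big(2^{n/2}(\theta-\theta_0)\big)\wedge1\big].
\]

\begin{lem}\label{lem:one}
For every $\delta>0$ there is $C$ such that, for each $\theta\in K'\setminus\{\theta_0\}$, some $m$ satisfies $2^m\le C|\theta-\theta_0|^{-2}$ and $e_m(\theta)<\delta$.
\end{lem}

\begin{proof}
If $h_m\to h$, then Theorem~\ref{th:lan} gives
\[
e_m(\theta_0+2^{-m/2}h_m)\longrightarrow2\Phi\big(-\tfrac12\sqrt{h^\top Jh}\big),
\]
where $\Phi$ is the standard normal distribution function. As $J$ is non-singular, this limit is less than $\delta$ for $|h|\ge t$, with $t$ large. By compactness, there is $m_0$ such that $e_m(\theta_0+2^{-m/2}h)<\delta$ for $m\ge m_0$ and $t\le|h|\le2t$. This settles the case $|\theta-\theta_0|\le t2^{-m_0/2}$.

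For a fixed $\theta\ne\theta_0$, some bounded local statistic $F$ has different stationary means under $\theta$ and $\theta_0$. By Lemma~\ref{lem:lln} and \eqref{eq:equiv}, applied to both kernels, the averages $F^{[k]}$ give tests showing that $e_m(\theta)\to0$. Each $e_m$ is continuous by Scheff\'e's lemma. So finitely many values of $m$ suffice on the compact set $\{\theta\in K':|\theta-\theta_0|\ge t2^{-m_0/2}\}$.
\end{proof}

\begin{lem}\label{lem:test}
For every $q$ there is $C_q$ such that $e_n(\theta)\le C_q\big(2^{n/2}|\theta-\theta_0|\big)^{-q}$ for all $n$ and all $\theta\in K'\setminus\{\theta_0\}$.
\end{lem}

\begin{proof}
Let $R$ be given by Lemma~\ref{lem:drift}. We first claim that there is $\delta>0$ such that, for $\theta\in K'$ and $E\in\ch^*$,
\begin{equation}\label{eq:transfer}
\P_{\nu,\theta}(E)\le\delta\quad\Longrightarrow\quad\sup_{V(x)\le R}\P_{x,\theta}(E)\le\tfrac18 .
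\end{equation}
Otherwise there are $\theta_i\to\theta$, events $E_i$ with $\P_{\nu,\theta_i}(E_i)\to0$, and points $x_i$ with $V(x_i)\le R$ and $\P_{x_i,\theta_i}(E_i)>\frac18$. Let $f_i(y,z)$ be the probability of $E_i$ under $\theta_i$ given $(X_0,X_1)=(y,z)$. The density of $(X_0,X_1)$ under $\P_{\nu,\theta_i}$ converges in $L^1(\lambda^{\otimes2})$ to a positive function. So $f_i\to0$ in $\lambda^{\otimes2}$-measure. Assumption~\ref{hyp:reg}\,(ii) then gives $\P_{x_i,\theta_i}(E_i)\to0$, a contradiction.

Let $C$ and $m$ be given by Lemma~\ref{lem:one} for this $\delta$, and let $E\in\cy_m$ achieve $e_m(\theta)$. Put $h=2^{n/2}(\theta-\theta_0)$. As $e_n\le1$, we may assume that $|h|^2\ge C$. Then $k=n-m$ satisfies $2^k\ge|h|^2/C\geq 1$. Consider the event $E'=\{(\ind_E)^{[k]}>\frac12\}$, which belongs to $\cy_n$.

Let $\Omega_k$ be the event that at most a quarter of the $u\in\G_k$ have $V(X_u)>R$. Given $\ch_k$, the variables $(\ind_E)^u$ are independent. On $\Omega_k$, the average of their conditional means under $\theta_0$ is at most $\frac14+\frac18$, by \eqref{eq:transfer}. Hoeffding's inequality gives
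\[
\P_\nu(E')\le e^{-2^k/32}+\P_\nu(\Omega_k^c).
\]
The same argument with $E^c$ shows that the complement of $E'$ has $\P_{\nu,\theta}$-probability at most $e^{-2^k/32}+\P_{\nu,\theta}(\Omega_k^c)$. We conclude with Lemma~\ref{lem:drift}.
\end{proof}

\subsection{Proof of Theorem \ref{th:mle}}

Set $K_n=2^{n/2}(K-\theta_0)$. For large $n$, every unit cube meeting $K_n$ lies in $2^{n/2}(K'-\theta_0)$, where Lemma~\ref{lem:test} applies.

\begin{lem}\label{lem:unif}
The function $Z_n$ is a.s.\ continuous. For every $t$,
\begin{equation}\label{eq:loc}
\sup_{|h|\le t}\big|\log Z_n(h)-h\cdot\Delta_n+\tfrac12h^\top Jh\big|\longrightarrow0\quad\text{in probability.}
\end{equation}
Moreover,
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}\limsup_{n\to\infty}\P_\nu\Big(\sup_{h\in K_n,\,|h|>t}Z_n(h)\ge1\Big)=0 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Case (a).} Let $w=\Lambda_n^{1/r}$ and $\theta=\theta_0+2^{-n/2}h$. By a change of measure, \eqref{eq:burk} and Assumption~\ref{hyp:reg},
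\[
\E_\nu|\nabla w(h)|^r=r^{-r}\,\E_{\nu,\theta}\Big|2^{-n/2}\sum_{u\in\T_{n-1}}s_\theta(X_u^\triangle)\Big|^r\le C,
\]
uniformly in $n$ and $h$. On a cube $B$ of side $\ep$, Morrey's inequality reads $(\osc_Bw)^r\le C\ep^{r-d}\int_B|\nabla w|^r$. So $\E_\nu(\osc_Bw)^r\le C\ep^r$. In particular $\sup_B\Lambda_n$ is integrable, and $Z_n$ is continuous by dominated convergence.

Now $Z_n^{1/r}(h)$ is the conditional $L^r$ norm of $w(h)$ given $\cy_n$. By Minkowski's inequality, $\E_\nu(\osc_BZ_n^{1/r})^r\le C\ep^r$. Divide a unit cube into $\ep^{-d}$ cubes of side $\ep$. The probability that $Z_n^{1/r}$ oscillates by at least $\eta$ on one of them is at most $C\eta^{-r}\ep^{r-d}$. Since $r>d$, this and Theorem~\ref{th:lan} give \eqref{eq:loc}.

Let $B$ be a unit cube meeting $K_n$, at distance $t\ge1$ from the origin. Use the last bound with $\eta=\frac12$, and Lemma~\ref{lem:test} at one point of each small cube. With $\ep=1/\lceil t^{q/r}\rceil$, we get
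\[
\P_\nu\Big(\sup_BZ_n\ge1\Big)\le C\ep^{r-d}+C\ep^{-d}t^{-q}\le Ct^{-q(1-d/r)} .
\]
For large $q$, this is summable over the unit cubes of the lattice, and \eqref{eq:tail} follows.

\emph{Case (b).} Let $c_n=2^{-n-1}M_{\T_n\setminus\{\emptyset\}}(H)$. It is $\cy_n$-measurable, and it converges in probability to $\langle\mu,H\rangle$ by Lemma~\ref{lem:lln} and \eqref{eq:equiv}. The function $\log\Lambda_n(h)+c_n|h|^2$ is convex. Mixtures of log-convex functions are log-convex, so $\log Z_n(h)+c_n|h|^2$ is convex too. It is a.s.\ finite on a countable dense set, hence finite and continuous.

If random convex functions converge pointwise in probability to a deterministic function, they converge uniformly on compact sets in probability \cite{Pol}. Applied to $\log Z_n(h)-h\cdot\Delta_n+c_n|h|^2$, this gives \eqref{eq:loc}. By convexity again, the supremum of $Z_n$ on a unit cube is at most $e^{dc_n}$ times its maximum on the vertices. On the event $\{c_n\le\langle\mu,H\rangle+1\}$, Lemma~\ref{lem:test} with $q>d$ and a union bound over the lattice points give \eqref{eq:tail}.
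\end{proof}

Let $\hat h_n=2^{n/2}(\hat\theta_n-\theta_0)$. Since $Z_n(\hat h_n)\ge Z_n(0)=1$, the sequence $(\hat h_n)$ is tight by \eqref{eq:tail}. The sequence $h_n^*=J^{-1}\Delta_n$ is tight too. By \eqref{eq:loc},
\[
\log Z_n(\hat h_n)-\log Z_n(h_n^*)=-\tfrac12(\hat h_n-h_n^*)^\top J(\hat h_n-h_n^*)+o_{\P}(1).
\]
The left-hand side is non-negative as soon as $h_n^*\in K_n$. So $\hat h_n-h_n^*\to0$ and $2\log Z_n(\hat h_n)-\Delta_n^\top J^{-1}\Delta_n\to0$ in probability.

The posterior density of $h$ is proportional to $Z_n(h)\,\pi(\theta_0+2^{-n/2}h)$ on $K_n$, where $\pi$ is the prior density. Outside the event in \eqref{eq:tail}, the integral of $Z_n$ over $\{h\in K_n:|h|>t\}$ equals that of $Z_n\wedge1$. The latter has expectation at most $Ct^{d-q}$ by Lemma~\ref{lem:test}. Together with \eqref{eq:loc}, this shows that the total variation distance between the posterior law of $h$ and $\cn(h_n^*,J^{-1})$ tends to $0$ in probability.

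These convergences in probability involve only $\ch^*$-measurable variables. By \eqref{eq:equiv}, they hold under every $\P_{\nu'}$. Under $\P_{\nu'}$, the sequence $\Delta_n$ converges in distribution to $\cn(0,J)$ by Theorem~\ref{th:clt}. This proves (i), (ii) and (iii). \qed

\section{Proof of Theorem \ref{th:info}}\label{sec:info}

Replacing $s$ by $v\cdot s$, we may assume that $d=1$, and we drop $v$ from $D_v$ and $\ci_n(v)$. For $f\in L^2(\mu)$, set
\[
\kappa(f)=\tfrac12\,\E\big[s(X_\emptyset^\triangle)\big(f(X_0)+f(X_1)\big)\big],\qquad\dot\mu(f)=\sum_{k\ge0}\kappa(\cq^kf).
\]
We have $\kappa(1)=0$, and $\cq^k$ decays geometrically on centered functions. So $\dot\mu$ is a bounded linear form on $L^2(\mu)$.

Let $F\in L^2(\cy_m)$. Since $M_{m+1}=s(X^\triangle_\emptyset)+M_m^0+M_m^1$, the branching property gives $\E[F^{[1]}M_{m+1}]=\E[FM_m]+\kappa(\bar F)$. Moreover $\overline{F^{[k]}}=\cq^k\bar F$. By induction, the limit defining $D(F)$ exists, and
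\begin{equation}\label{eq:D}
D(F)=\E[FM_m]+\dot\mu(\bar F),\qquad D(F^{[k]})=D(F),\qquad D(1)=0 .
\end{equation}
If $F$ also belongs to $L^2(\cy_{m'})$, then $\E[FM_m]=\E[FM_{m'}]$, because $(M_n)$ is a martingale. So $D(F)$ does not depend on the choice of $m$. By duality,
\begin{equation}\label{eq:dual}
\ci_n^{1/2}=\sup\big\{\E[FM_n]:\ F\in L^2(\cy_n),\ \|F\|\le1\big\}.
\end{equation}
If $D=0$, then \eqref{eq:D} and \eqref{eq:dual} give $\ci_n\le\|\dot\mu\|^2$. From now on we assume that $D\ne0$, and we write $\alpha=\alpha_v$.

If $\crr\bar F=0$, then $\alpha(F)<1/\sqrt2$. Otherwise, $\alpha(F)$ is the largest modulus of an eigenvalue for which $\crr\bar F$ has a non-zero component. So $2\alpha^2<1$ if and only if $D(F)\ne0$ for some $F$ with $\crr\bar F=0$. If $2\alpha^2\ge1$, then the infimum defining $\alpha$ is attained, and $\alpha$ is the modulus of an eigenvalue.

\subsection{Lower bounds}

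Let $F\in L^2(\cy_m)$ be centered, with $D(F)\ne0$. Use $F^{[k]}$ in \eqref{eq:dual}. By Lemma~\ref{lem:lln}, for large $k$,
\[
\ci_{m+k}\ \ge\ \frac{D(F)^2}{2\,\|F^{[k]}\|^2}\ \ge\ \frac{2^{k-1}D(F)^2}{\|F\|^2+2\sum_{j\le k}2^j\|\cq^j\bar F\|^2}\,\cdot
\]
In case (i), choose $F$ with $\alpha(F)<1/\sqrt2$. The denominator is bounded, so $J>0$. In cases (ii) and (iii), choose $F$ with $\alpha(F)=\alpha$. By semisimplicity, $\|\cq^j\bar F\|\le C\alpha^j$. The denominator is then $O(k)$ in case (ii) and $O((2\alpha^2)^k)$ in case (iii). This gives the stated lower bounds.

\subsection{Upper bounds}

Assume that $2\alpha^2\ge1$, and set
\[
\co_m=\{\crr\bar F:\ F\in L^2(\cy_m)\}\subset\ce .
\]
Considering $F^{[1]}$, we see that $\cq\co_m\subset\co_{m+1}$. Since $\cq$ is invertible on $\ce$, the dimension of $\co_m$ is non-decreasing, and it is bounded. So there is $m_0$ such that $\co_{m_0+k}=\cq^k\co_{m_0}$ for all $k$.

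We have $D(F)=0$ whenever $\crr\bar F=0$. Hence there is a linear form $\eta$ on $\co_{m_0}$ such that $D(F)=\eta(\crr\bar F)$ for $F\in L^2(\cy_{m_0})$. Let $\ce_-\subset\ce$ be the subspace associated with the eigenvalues of modulus less than $\alpha$. By the definition of $\alpha$, the form $\eta$ vanishes on $\co_{m_0}\cap\ce_-$. We extend it to a linear form on $\ce$ which vanishes on $\ce_-$. The eigenvalues of modulus $\alpha$ are semisimple, so $\|\eta\circ\cq^{-k}\|\le C\alpha^{-k}$ on $\ce$.

Let $n=m_0+k$ and $F\in L^2(\cy_n)$. Choose $F_0\in L^2(\cy_{m_0})$ with $\crr\bar F=\cq^k\crr\bar F_0$. The local statistic $F'=F-F_0^{[k]}$ satisfies $\crr\overline{F'}=0$, so $D(F')=0$. Therefore
\[
D(F)=D(F_0)=\eta\big(\cq^{-k}\crr\bar F\big).
\]
With \eqref{eq:D}, we obtain
\begin{equation}\label{eq:upper}
\big|\E[FM_n]\big|\le C\alpha^{-n}\|\bar F\|\qquad\text{for all }F\in L^2(\cy_n).
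\end{equation}
Since $\|\bar F\|\le\|F\|$, formula \eqref{eq:dual} gives $\ci_n\le C\alpha^{-2n}$. This proves (iii). In case (ii), take $F=\Delta_n$ in \eqref{eq:upper}. We get
\[
2^{-n}\ci_n=2^{-n/2}\,\E[\Delta_nM_n]\le C\|\bar\Delta_n\|,
\]
which tends to $0$ by \eqref{eq:bar}.

\subsection{All generations observed in the same way}

If $\phi_\ell$ does not depend on $\ell$, then $\cy_m\subset\cy_{m+1}$. Let $\chi(x)=\sum_jc_jx^j$ be the characteristic polynomial of $\cq$ on $\ce$, and let $F$ detect $v$. Then $F'=\sum_jc_jF^{[j]}$ is a local statistic. By the Cayley--Hamilton theorem, $\crr\overline{F'}=\chi(\cq)\crr\bar F=0$. By \eqref{eq:D}, $D(F')=\chi(1)D(F)$. This is non-zero because $1$ is not an eigenvalue of $\cq$ on $\ce$. Hence $2\alpha^2<1$. \qed

\section{Moment bounds for BMC}\label{sec:mom}

For martingale differences $d_1,\ldots,d_N$ and $q\ge2$, the inequalities of Burkholder and H\"older give
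\begin{equation}\label{eq:burk}
\E\Big|\sum_{i\le N}d_i\Big|^q\le C_qN^{q/2-1}\sum_{i\le N}\E|d_i|^q .
\end{equation}
We apply this with the vertices listed generation by generation. We also use the many-to-one formula $\E_\nu[M_{\G_k}(f)]=2^k\langle\nu,\cq^kf\rangle$. The next lemma is a version of the second moment computations of \cite{Guyon,BD1}.

\begin{lem}\label{lem:lln}
Suppose that Assumption~\ref{hyp:pos} holds. If $F\in L^2(\P)$ is centered, then
\begin{equation}\label{eq:var}
\|F^{[k]}\|^2\le2^{-k}\Big(\|F\|^2+2\sum_{j=0}^k2^j\|\cq^j\bar F\|^2\Big).
\end{equation}
If $F\in L^1(\P)$, then $F^{[k]}$ and $2^{-k}\sum_{u\in\T_{k-1}}F^u$ converge to $\E[F]$ in $L^1(\P)$.
\end{lem}

\begin{proof}
For $i\le k$, we have $\E[F^{[k]}|\ch_i]=2^{-i}M_{\G_i}(\cq^{k-i}\bar F)$. The initial value of this martingale has squared norm $\|\cq^k\bar F\|^2$. Its $i$-th increment is a sum of $2^{i-1}$ conditionally independent centered terms, and has squared norm at most $2^{1-i}\|\cq^{k-i}\bar F\|^2$. Finally, $\|F^{[k]}-\E[F^{[k]}|\ch_k]\|^2\le2^{-k}\|F\|^2$. Adding these bounds gives \eqref{eq:var}.

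If $F$ is bounded and centered, then $\|\cq^j\bar F\|\to0$ by Doob's theorem, so $\|F^{[k]}\|\to0$. The map $F\mapsto F^{[k]}$ is a contraction of $L^1(\P)$, so the convergence extends by density. Summing over generations gives the last assertion.
\end{proof}

\begin{lem}\label{lem:drift}
Suppose that Assumption~\ref{hyp:reg}\,\textup{(i)} holds, and set $R=4\big(1+c/(1-\gamma)\big)$. For every $q$ there is $C_q$ such that, for all $k$ and $\theta$,
\[
\P_{\nu,\theta}\Big(\#\{u\in\G_k:V(X_u)>R\}>2^k/4\Big)\le C_q2^{-qk}.
\]
\end{lem}

\begin{proof}
Set $W_k=2^{-k}M_{\G_k}(V)$ and $d_k=W_k-\E_{\nu,\theta}[W_k|\ch_{k-1}]$. The drift condition gives $W_k\le\gamma W_{k-1}+c+d_k$. Hence
\[
W_k\le\frac c{1-\gamma}+W_k',\qquad\text{where }W_k'=\gamma^kW_0+\sum_{i=1}^k\gamma^{k-i}|d_i| .
\]
By \eqref{eq:burk} and the moment bound on $V$, for every $q'\geq2$ the $L^{q'}$ norm of $d_i$ is at most $C_{q'}2^{-i/2}$, uniformly in $\theta$. So the $L^{q'}$ norm of $W_k'$ is at most $C_{q'}(k+1)\max(\gamma,2^{-1/2})^k$. On the event in the statement we have $W_k>R/4$, hence $W_k'>1$. Markov's inequality with $q'$ large gives the result.
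\end{proof}

\end{document}
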